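\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SN}{\mathcal{S}_N}
\newcommand{\dgm}{\mathsf{Dgm}}
\newcommand{\data}{\mathit{data}}

\begin{document}

\begin{center}
{\large\bf Unfolding a persistence map preimage}
\vskip 0.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
How much freedom is left in a finite sequence of real numbers once its
persistence diagram is known? Cyranka, Mischaikow and Weibel showed that the
sequences with a given diagram form finitely many components, each a
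contractible union of polytopes. Their argument goes through the homotopy theory
of a poset of strings. We give a short elementary proof. Reparametrizing a
sequence by its variation turns a component into the space of $N$-element
multisets of real numbers that contain a fixed finite set, and deleting that set
leaves a convex cone. Repeated values need no separate treatment, and the proof
also gives the homeomorphism type of the components.

\section{Introduction}

Persistent homology replaces a sampled function by a short list of birth and
death values. To draw conclusions about the function from this list, one needs
to know the shape of the set of all samples that produce it. Motivated by fixed
point problems in dynamics, Cyranka, Mischaikow and Weibel \cite{CMW} proved that
for samples along an interval the components of this set are contractible. They
index a decomposition of each component by a poset of ``cellular strings,''
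compare the component with the realization of that poset, and contract the
realization by a nested sequence of poset maps. The same machinery was later
applied to the circle in \cite{MW}. Our purpose is to show that, on the interval,
all of it can be replaced by a change of coordinates that makes each component
convex.

We begin with the notation. Let $\SN$ be the path with vertices $[1],\dots,[N]$
and edges $[i,i+1]$. For $z\in\R^N$ and $r\in\R$, let $\SN(z,r)$ consist of the
vertices $[i]$ with $z_i\le r$ and the edges joining two such vertices. Put
$V_r=H_0(\SN(z,r))$, with coefficients in a field. By the structure theorem
\cite{ZC}, the spaces $V_r$ and the maps induced by inclusion form a finite
direct sum of interval modules, supported on intervals $[b,d)$ with
$b<d\le\infty$, and these intervals are unique up to order.

\begin{definition}
The \emph{persistence diagram} $\dgm(z)$ is the multiset of these pairs $(b,d)$.
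We call $b$ a \emph{birth value} and $d$ a \emph{death value}. For a diagram $P$
we write $\data_P=\{z\in\R^N:\dgm(z)=P\}$.
\end{definition}

Looking at one summand at a time gives the following fact, which is all that we
need beyond the definition.
\begin{itemize}
\item[$(*)$] Given $r\in\R$, for all small $\varepsilon>0$ the cokernel and the
kernel of $V_{r-\varepsilon}\to V_r$ have dimensions equal to the number of
points of $\dgm(z)$ with $b=r$ and with $d=r$, respectively.
\end{itemize}

By a \emph{polytope} we mean an intersection of finitely many closed half-spaces.
It is closed and convex, and may be unbounded. An example is the cone
\[
W_n=\{u\in\R^n: u_1\le u_2\le\dots\le u_n\},
\]
where $W_0$ is a point. The following statement contains the main theorem of
\cite{CMW} (Theorem~1.3 there).

\begin{theorem}\label{thm:main}
Let $P$ be any persistence diagram, with $M$ points counted with multiplicity.
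Then $\data_P$ has finitely many connected components. Each of them is a finite
union of polytopes in $\R^N$, and is homeomorphic to the convex cone
$W_{N-2M+1}$. In particular, each component is contractible.
\end{theorem}

The proof has two steps. In Section~\ref{sec:invariants} we show that every
vector is, in exactly one way, a list of values of a function with slopes $\pm1$,
taken at sample points that include all of its corners. This function determines
the diagram. In Section~\ref{sec:contract} we delete the corners from the list of
sample points and observe that the remaining points are unconstrained.

Some change of coordinates is needed, because the components are not convex in
$\R^N$. For instance, take $N=4$ and $P=\{(0,\infty),(1,2)\}$. One component of
$\data_P$ is the broken line traced, as $u$ runs through $\R=W_1$, by
\[
\underset{u\le0}{(-u,0,2,1)},\qquad
\underset{0\le u\le2}{(0,u,2,1)},\qquad
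\underset{2\le u\le3}{(0,2,4-u,1)},\qquad
\underset{u\ge3}{(0,2,1,u-2)}.
\]
The vectors with $u=0$ and $u=3$ have midpoint $(0,1,\frac32,1)$, whose diagram
is $\{(0,\infty),(1,\frac32)\}$. The theorem supplies coordinates like $u$ for
every $N$ and $P$.

Several ingredients have appeared before. Sorting the vectors by their sequence
of critical values is the starting point of \cite{CMW}; see also Curry
\cite{Curry}. The closest precedent for our first step is the work of Leygonie
and Beers \cite[\S5]{LB} on continuous functions on the circle, where the
functions in a component are written as monotone reparametrizations of one
piecewise linear model. They state the analogue for continuous functions on an
interval without proof. Parametrization by variation is classical, as is the
identification of $W_n$ with the $n$-th symmetric power of $\R$. What we add is
the second step. Monotone reparametrizations of an interval form a convex set,
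but finite samples that must hit every corner do not, and deleting the corners
restores convexity. We have not found this step, or the resulting homeomorphism
type, in the literature. The proofs below use no result from these papers.

\section{Invariants of a data vector}\label{sec:invariants}

\subsection{Sawtooth functions}

\begin{definition}\label{def:saw}
A \emph{sawtooth function} is a continuous function $g\colon\R\to\R$ for which
there are points $\tau_1<\dots<\tau_K$, with $K$ odd, such that
\begin{enumerate}
\item[(i)] on the $K+1$ closed intervals into which the $\tau_k$ cut $\R$, the
function $g$ is affine, with slopes $-1,+1,\dots,-1,+1$ from left to right;
\item[(ii)] $g(x)=-x$ for $x\le\tau_1$.
\end{enumerate}
The $\tau_k$ are the \emph{corners} of $g$, and the numbers $c_k=g(\tau_k)$ are
its \emph{critical values}. We set
\[
W_N(g)=\{t\in W_N:\text{ every corner of $g$ occurs among }t_1,\dots,t_N\}.
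\]
For $t\in W_N(g)$ we write $g(t)=(g(t_1),\dots,g(t_N))$, and we let
$C(g)\subset\R^N$ be the set of all these vectors.
\end{definition}

The local minima of $g$ are the $\tau_k$ with $k$ odd, and its local maxima are
the $\tau_k$ with $k$ even. Condition (ii) only fixes a horizontal translation.
It ensures that $g$ is determined by the sequence $(c_1,\dots,c_K)$, since
\begin{equation}\label{eq:corners}
\tau_1=-c_1,\qquad \tau_{k+1}=\tau_k+|c_{k+1}-c_k|.
\end{equation}

\begin{lemma}\label{lem:unfold}
For each $z\in\R^N$ there is exactly one pair $(g,t)$ such that $g$ is a sawtooth
function, $t\in W_N(g)$ and $z=g(t)$. The vector $t$ is given by
\begin{equation}\label{eq:unfold}
t_1=-z_1,\qquad t_{i+1}=t_i+|z_{i+1}-z_i|.
\end{equation}
Hence $\R^N$ is the disjoint union of the sets $C(g)$, and $t\mapsto g(t)$ is a
homeomorphism $W_N(g)\to C(g)$.
\end{lemma}

\begin{proof}
Suppose that $(g,t)$ is such a pair. Every corner is some $t_i$, so $g(x)=-x$ for
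$x\le t_1$, the function $g$ is affine of slope $\pm1$ on each $[t_i,t_{i+1}]$,
and its slope is $+1$ after $t_N$. This gives \eqref{eq:unfold}. It also shows
that the graph of $g$ is the polygonal line through the points $(t_i,z_i)$,
extended by a ray of slope $-1$ on the left and a ray of slope $+1$ on the right.
So the pair is unique.

For existence, define $t$ by \eqref{eq:unfold} and $g$ by this description of its
graph. This is consistent, because $t_i=t_{i+1}$ forces $z_i=z_{i+1}$. The slope
is always $\pm1$ and changes only at points $t_i$. It starts at $-1$ and ends at
$+1$, so it changes an odd number of times. Condition (ii) holds because
$z_1=-t_1$.

Finally, $t\mapsto g(t)$ is continuous, and so is its inverse \eqref{eq:unfold}.
\end{proof}

\begin{example}\label{ex:unfold}
For $z=(3,1,1,4,2,5)$ we get $t=(-3,-1,-1,2,4,7)$. The corners are $-1,2,4$, and
the critical values are $1,4,2$. The repeated entry of $z$ appears as a corner
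that is sampled twice.
\end{example}

\subsection{The diagram}

\begin{lemma}\label{lem:diagram}
Let $g$ be a sawtooth function with $K$ corners, and let $z\in C(g)$.
\begin{enumerate}
\item[(a)] The diagram $\dgm(z)$ depends only on $g$.
\item[(b)] It has $(K+1)/2$ points, and each critical value of $g$ is one of its
birth or death values.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $z=g(t)$ with $t\in W_N(g)$, and put $G_r=\{x\in\R:g(x)\le r\}$. The
components of $G_r$ are finitely many compact intervals, possibly points. Let $J$
be one of them. A point where $g|_J$ is smallest is a local minimum of $g$, so
$J$ contains some $t_i$. The indices $i$ with $t_i\in J$ are consecutive, so they
span a connected subcomplex of $\SN(z,r)$. Conversely, if the edge $[i,i+1]$ lies
in $\SN(z,r)$, then $[t_i,t_{i+1}]\subset G_r$, because $g$ is affine there. Thus
$[i]\mapsto t_i$ induces a bijection from the components of $\SN(z,r)$ to those
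of $G_r$. These bijections commute with the inclusions as $r$ grows, so the
persistence module $V_r$ is isomorphic to $H_0(G_r)$, which depends only on $g$.

(b) We apply $(*)$ to $H_0(G_{r-\varepsilon})\to H_0(G_r)$ with $\varepsilon$
small. The dimension of the cokernel is the number of components of $G_r$ that
miss $G_{r-\varepsilon}$. These are the single points at which $g$ has a local
minimum of value $r$. So the birth values, with multiplicity, are the $(K+1)/2$
numbers $c_1,c_3,\dots,c_K$. If $\tau_k$ is a local maximum of value $r$, then
$\tau_k-\varepsilon$ and $\tau_k+\varepsilon$ lie in different components of
$G_{r-\varepsilon}$ and in the same component of $G_r$. The kernel is then
nonzero, so $r$ is a death value.
\end{proof}

\begin{remark}
The content of Lemma~\ref{lem:diagram} is well known; compare
\cite[Lemma~2.4]{CMW}, \cite{Curry} and \cite{BK}. We have included a proof to
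show that equal coordinates and equal critical values cause no difficulty.
\end{remark}

\subsection{Polytopes}

Let $g$ have corners $\tau_1<\dots<\tau_K$. For each subset
$I=\{i_1<\dots<i_K\}$ of $\{1,\dots,N\}$, put
\[
Q_I=\{t\in W_N: t_{i_1}=\tau_1,\ \dots,\ t_{i_K}=\tau_K\}.
\]
These are polytopes, and by definition their union is $W_N(g)$.

\begin{lemma}\label{lem:poly}
The set $C(g)$ is a finite union of polytopes. In particular, it is closed in
$\R^N$.
\end{lemma}

\begin{proof}
On $Q_I$, each coordinate $t_i$ stays in one of the $K+1$ closed intervals on
which $g$ is affine. So on $Q_I$ the map $t\mapsto g(t)$ agrees with an affine
isomorphism of $\R^N$, of the form $t_i\mapsto a_i\pm t_i$. Hence $g(Q_I)$ is a
polytope, and $C(g)=\bigcup_I g(Q_I)$.
\end{proof}

\begin{remark}
The $g(Q_I)$ are the top-dimensional polytopes of \cite{CMW}. Leygonie and
Tillmann \cite{LT} obtain polyhedral decompositions of preimages for arbitrary
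finite simplicial complexes. We will not need to know how the polytopes meet.
\end{remark}

\section{Contractibility}\label{sec:contract}

We regard a point of $W_n$ as a multiset of $n$ real numbers, listed in order.

\begin{proposition}\label{prop:delete}
If $g$ has $K\le N$ corners, then $W_N(g)$ is homeomorphic to $W_{N-K}$.
\end{proposition}

\begin{proof}
The set $W_N(g)$ consists of the multisets of size $N$ that contain
$\tau_1,\dots,\tau_K$. So adding one copy of each corner,
\[
\alpha(u)=\operatorname{sort}(u_1,\dots,u_{N-K},\tau_1,\dots,\tau_K),
\]
is a bijection $\alpha\colon W_{N-K}\to W_N(g)$. Its inverse $\delta$ deletes one
copy of each corner. The map $\alpha$ is continuous because the $i$-th smallest
of $x_1,\dots,x_N$ equals $\min_{|S|=i}\max_{j\in S}x_j$. The map $\delta$ is
continuous because the finitely many closed sets $Q_I$ cover $W_N(g)$, and on
$Q_I$ it is the projection that forgets the coordinates in $I$.
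\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:unfold} and \ref{lem:diagram}(a), $\data_P$ is the disjoint
union of those sets $C(g)$ that meet it. By Lemma~\ref{lem:diagram}(b), each such
$g$ has $K=2M-1$ corners, and its critical values are among the finitely many
coordinates of the points of $P$. By \eqref{eq:corners}, only finitely many $g$
occur. For each of them $C(g)$ is nonempty, so $K\le N$, and
Lemma~\ref{lem:unfold} and Proposition~\ref{prop:delete} give
\[
C(g)\;\cong\;W_N(g)\;\cong\;W_{N-2M+1}.
\]
The last space is convex, so $C(g)$ is connected and contractible. By
Lemma~\ref{lem:poly}, $C(g)$ is a finite union of polytopes and is closed. When a
space is partitioned into finitely many closed connected sets, these sets are its
components. So the $C(g)$ are the components of $\data_P$.
\end{proof}

\begin{remark}
The contraction is explicit. Given $z\in C(g)$, compute $t$ from
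\eqref{eq:unfold}, put $u=\delta(t)$, and follow the path
\[
s\longmapsto g\bigl(\alpha((1-s)u)\bigr),\qquad 0\le s\le1.
\]
One sample point stays at each corner, while the others slide along the graph of
$g$ and pass freely through the corners. In Example~\ref{ex:unfold}, the sliding
points start at $u=(-3,-1,7)$.
\end{remark}

\begin{example}
Let $N=5$ and $M=2$. Each component is homeomorphic to the half-plane
$u_1\le u_2$. The six lines $u_j=\tau_k$ cut it into the ten regions
$\delta(Q_I)$. These correspond to the ten two-dimensional strings in the poset
that \cite{CMW} draws for this case. The poset thus describes a subdivision of a
convex set.
\end{example}

\section{Conclusion and Further Questions}

Each component of $\data_P$ is a convex cone in the coordinates $u$, and its
dimension depends only on $N$ and the number of points of $P$. Replacing $z$ by
$-z$ gives the same result for superlevel set filtrations.

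The argument depends on the linear order of the vertices, and the conclusion
fails for other graphs. Components need not be contractible for polygons or for
star-shaped trees \cite{MW}, and tori of every dimension occur for suitable
connected graphs \cite{PGPR}. For a polygon, \cite{MW} determines the homotopy
type of the typical components. It is natural to ask whether unfolding on the
universal cover also determines their homeomorphism type, and whether trees admit
a useful substitute for the coordinates $u$.

\begin{thebibliography}{9}

\bibitem{BK}
M.~Blake and F.~A. Khasawneh.
Bridging persistence of discrete and continuous 1D maps: total variation,
permutation equivalence, and diagonal affine transformations.
arXiv:2610.31391, 2026.

\bibitem{Curry}
J.~Curry.
The fiber of the persistence map for functions on the interval.
\emph{J. Appl. Comput. Topol.} 2 (2018), 301--321.

\bibitem{CMW}
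J.~Cyranka, K.~Mischaikow, and C.~Weibel.
Contractibility of a persistence map preimage.
\emph{J. Appl. Comput. Topol.} 4 (2020), 509--523.
Statement numbers refer to arXiv:1810.12447.

\bibitem{LB}
J.~Leygonie and D.~Beers.
Fiber of persistent homology on Morse functions.
arXiv:2108.07512, 2021.

\bibitem{LT}
J.~Leygonie and U.~Tillmann.
The fiber of persistent homology for simplicial complexes.
\emph{J. Pure Appl. Algebra} 226 (2022), 107099.

\bibitem{MW}
K.~Mischaikow and C.~Weibel.
Persistent homology with non-contractible preimages.
\emph{Homology Homotopy Appl.} 24(2) (2022), 315--326.

\bibitem{PGPR}
S.~Pineda Montoya, E.~Gallego Gonz\'alez, J.~Porras Barrera, and
J.~H. R\'ua Mu\~noz.
Persistence fibers of connected graphs can have arbitrarily high homology.
arXiv:2612.02806, 2026.

\bibitem{ZC}
A.~Zomorodian and G.~Carlsson.
Computing persistent homology.
\emph{Discrete Comput. Geom.} 33 (2005), 249--274.

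\end{thebibliography}

\end{document}
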